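# Vacuum stability and the scalar–pseudoscalar splitting in Coulomb-gauge gluodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gap equation and the glueball equations of the confining Coulomb-gauge Hamiltonian are analysed without expanding in the instantaneous interaction. There is a critical mass counterterm $z_c<0$, and for each counterterm $z>z_c$ exactly one solution of the gap equation is stable. In this vacuum every two-gluon mass is at least $2\sqrt{z-z_c}$ and the lightest state is a nondegenerate $0^{++}$, in both the Tamm–Dancoff and the random phase approximation. The Tamm–Dancoff $0^{-+}$ levels lie above the $0^{++}$ levels, in the asymptotic mean, by an explicit fraction $\Delta\approx0.164$ of the radial spacing. This number is independent of the string tension, the coupling, $N_c$, the counterterm and the cutoff. The second-order terms generated by flow equations do not change it.

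## 1. Introduction

Computed spectra of two constituent gluons show a simple regularity. Szczepaniak and Swanson [4] find scalars at 1.98 and 3.26 GeV and pseudoscalars at 2.22 and 3.43 GeV. In units of the radial spacing, the two parity splittings are

$$
\frac{2.22^2-1.98^2}{3.26^2-1.98^2}\approx0.15,\qquad \frac{3.43^2-3.26^2}{3.26^2-1.98^2}\approx0.17 .\tag{1}
$$

Parity doubling would make this ratio tend to zero. Semiclassical counting for an S wave and a P wave would make it one half. We show that transverse gluons give a different constant, and we calculate it.

The framework is that of Gubankova, Ji and Cotanch [1,2], which builds on Ref. [3]. They block-diagonalize the Hamiltonian to second order by flow equations, fix the gluon energy variationally, and solve the two-gluon block numerically for the scalar and pseudoscalar masses. Later work refined the vacuum [4,5], and the model remains in use [6]. To our knowledge, its self-consistent spectrum has been obtained only numerically, for particular parameters.

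The numerical solutions leave a basic question open. The mass counterterm of Ref. [1] is negative. With a negative mass term the variational energy of the instantaneous Hamiltonian has no lower bound, so minimization cannot define the vacuum. One needs to know when the gap equation has a solution, and which solution supports real, positive masses.

*In brief:* the vacuum has to be selected by stability, and the parameter-independent part of the spectrum has to be identified.

Three properties of the equations make this possible.

- The gap equation is convex in the gluon energy and preserves order. Its largest solution then plays the role of the stable branch in convex elliptic problems and Riccati equations [7].
- The interaction preserves positivity of the two-gluon amplitude as a matrix in the polarization indices. This allows a noncommutative Perron–Frobenius argument of the kind developed in Ref. [8]. West [9] argued on different grounds that the scalar is lightest in full Yang–Mills theory.
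- The parity splitting of high levels arises at small gluon momentum. There the confining kernel is scale invariant, and a Mellin transform diagonalizes it.

*Scope:* the results concern the Gaussian vacuum and two-gluon color singlets at rest. We use a sharp cutoff where Ref. [2] uses a Gaussian one. Theorems 1 and 2 treat the instantaneous Hamiltonian with an arbitrary mass term. Theorem 3 also allows the four-gluon and generated terms of Ref. [2], and it has a version without cutoff.

## 2. From the gap equation to the glueball spectrum

The calculation has ten steps. Constants $c_0,C>0$ may change from line to line.

### 1. *Hamiltonian and trial states.*

The transverse fields have momenta in the ball $B=\{k<\Lambda\}$, and

$$
H=\frac12\int d^3x\,\big[\mathbf\Pi^2+(\nabla\times\mathbf A)^2+z\mathbf A^2\big]+\frac12\int\frac{d^3p}{(2\pi)^3}V(p)\,\rho^a(\mathbf p)\rho^a(-\mathbf p),
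$$

with $\rho^a=f^{abc}\mathbf A^b\cdot\mathbf\Pi^c$. We assume

$$
W(\mathbf k,\mathbf q)\equiv\frac{N_cV(|\mathbf k-\mathbf q|)}{(2\pi)^3}=\frac{s}{\pi^2|\mathbf k-\mathbf q|^4}+v(|\mathbf k-\mathbf q|),\qquad s>0,\quad 0\le v(p)\le \frac C{p^2}.
$$

Here $s$ is the slope of the potential between two gluons in a singlet. For $V=8\pi\sigma/p^4+4\pi\alpha_s/p^2$ one has $s=N_c\sigma$. Any bounded running coupling is allowed.

Unmarked integrals are over $d^3k$ or $d^3k\,d^3q$. We write

$$
t_k=1-\hat{\mathbf k}\hat{\mathbf k}^T,\qquad c=\hat{\mathbf k}\cdot\hat{\mathbf q},\qquad g=\tfrac12(1+c^2),\qquad w=gW,\qquad \varepsilon_k=k^2+z .
$$

The space $H^{1/2}(B)$ has the norm $\|\psi\|_{1/2}^2=\|\psi\|^2+\iint|\psi_k-\psi_q|^2|\mathbf k-\mathbf q|^{-4}$. It embeds compactly in $L^2(B)$, and Kato's inequality gives $\int|\psi|^2/k\le C\|\psi\|_{1/2}^2$.

Consider the color-singlet Gaussian $\exp[-\frac12\int\mathbf A^a(R+iI)\mathbf A^a]$, where $R(\mathbf k)>0$ and $I(\mathbf k)$ are Hermitian transverse matrices. Its covariances are $\langle AA\rangle=\frac12R^{-1}$, $\langle\Pi\Pi\rangle=\frac12(R+IR^{-1}I)$ and $\langle A\Pi\rangle_{\rm sym}=-\frac12R^{-1}I$. By Wick's theorem the energy density, in units of $(N_c^2-1)/[2(2\pi)^3]$, is

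$$
\begin{aligned}
e={}&\frac12\int{\rm tr}\,(R+IR^{-1}I+\varepsilon R^{-1})\\
&+\frac14\iint W\,{\rm tr}\big[R_k^{-1}(R+IR^{-1}I)_q-(R^{-1}I)_k(R^{-1}I)_q-t_kt_q\big].
\end{aligned}\tag{2}
$$

### 2. *Gap equation and two-gluon equations.*

Put $R=\omega_kt_k$, $I=0$, $u=\ln\omega$ and $\delta=u_k-u_q$. Then

$$
e=\int(\omega+\varepsilon/\omega)+\frac12\iint w(\cosh\delta-1).
$$

For $z<0$, choose a smooth $f>0$ with $\int\varepsilon/f<0$. Setting $\omega=\kappa f$ and letting $\kappa\to0$ gives $e\to-\infty$, as stated in the introduction.

By a *solution* we mean a bounded radial $u\in H^{1/2}(B)$ at which $e$ is stationary:

$$
\int\Big(\omega-\frac\varepsilon\omega\Big)\phi+\frac12\iint w\,\sinh\delta\,(\phi_k-\phi_q)=0\qquad\text{for all }\phi\in H^{1/2}(B).\tag{3}
$$

This is the weak form of the usual gap equation

$$
\omega_k^2=k^2+z+\frac{N_c}4\int\frac{d^3q}{(2\pi)^3}V(|\mathbf k-\mathbf q|)(1+c^2)\frac{\omega_q^2-\omega_k^2}{\omega_q}.
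$$

For a *subsolution*, the left side of Eq. (3) is $\le0$ whenever $\phi\ge0$.

A two-gluon amplitude is a matrix function with $\Psi_k=t_k\Psi_kt_k$ and $\Psi_{-k}^T=\Psi_k$. Let $|\cdot|$ be the Frobenius norm, and define

$$
\mathcal E_f[\Psi]=\frac12\iint Wf\,|t_q\Psi_k-\Psi_qt_k|^2,\qquad h=\omega+\frac\varepsilon\omega,\qquad U_k=\int d^3q\,w\sinh^2\frac\delta2 .
$$

Averaging $t_kt_qt_k$ over the azimuth of $\mathbf q$ about $\mathbf k$ gives $g\,t_k$. For symmetric, rotation-invariant $f$ we may therefore substitute, under the integral,

$$
|t_q\Psi_k-\Psi_qt_k|^2\ \longrightarrow\ |\Psi_k-\Psi_q|^2-(1-g)\big(|\Psi_k|^2+|\Psi_q|^2\big).\tag{4}
$$

Insert $R=\omega e^\Psi$ (on the transverse plane) and $I=\omega\Phi$ into Eq. (2), and use Eq. (3). The second-order term is $\frac14(P[\Psi]+Q[\Phi])$, where

$$
P[\Psi]=\mathcal E_{\cosh\delta}[\Psi]+\int h|\Psi|^2,\qquad Q[\Phi]=\mathcal E_1[\Phi]+\int(h+2U)|\Phi|^2 .
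$$

The vacuum is *stable* if $P$ and $Q$ are strictly positive. The Tamm–Dancoff (TDA) masses are the eigenvalues of

$$
H_2=\tfrac12(P+Q)=\mathcal E_{\cosh^2(\delta/2)}+h+U.\tag{5}
$$

After use of the gap equation, this is the bound-state operator of Ref. [4]. The random phase (RPA) masses solve $P\Psi=M\Phi$, $Q\Phi=M\Psi$. They include, to all orders, the pair-creating part $\frac12(P-Q)$ of the interaction.

### 3. *Regularity of a solution.*

In this step $\varepsilon$ may be any bounded radial function.

We use a theorem of Chen and Kumagai [10]. On a closed ball, a jump Dirichlet form whose kernel is symmetric, measurable and comparable to $|\mathbf k-\mathbf q|^{-4}$ has a Markov heat kernel that is bounded, continuous and strictly positive at each positive time.

Equation (3) says that $\mathcal Lu$ is bounded, where $\mathcal L$ is the operator with jump kernel $w\sinh\delta/\delta$. Hence $u=\int_0^\infty e^{-y}e^{-y\mathcal L}(u+\mathcal Lu)\,dy$ is continuous.

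Let $\bar u=u-u(0)$, and test Eq. (3) with $\phi=\bar u\chi^2$ for a bounded $\chi\in H^{1/2}$. We have

$$
\phi_k-\phi_q=\tfrac12\delta(\chi_k^2+\chi_q^2)+\tfrac12(\bar u_k+\bar u_q)(\chi_k+\chi_q)(\chi_k-\chi_q).
$$

Applying Cauchy–Schwarz to the second term gives

$$
\int U\chi^2\le C\int\chi^2+C\iint W(\bar u_k+\bar u_q)^2(\chi_k-\chi_q)^2 .
$$

Two estimates follow:

$$
\int U\chi^2\le C\|\chi\|_{1/2}^2,\qquad \int_{k<r}U=o(r^2)\quad(r\to0).\tag{6}
$$

The first extends to all $\chi\in H^{1/2}$ by truncation. For the second, take a bump $\chi(\mathbf k/r)$, rescale, and use dominated convergence with $\bar u(r\mathbf k)\to0$.

### 4. *The stable solution and the critical counterterm.*

*Upper bound.* Testing a subsolution with $\phi=1$ gives $z>-\Lambda^2$. Testing it with $(u-b)_+$, where $b=\frac12\ln(\Lambda^2+z)$, gives $u\le b$.

*A subsolution yields a largest solution.* Suppose a subsolution takes values in $[a,b]$. Let $S(x)=\sinh x$ for $|x|\le b-a$, continued linearly outside. Choose $C_1>0$ so that $F_k(x)=C_1x-e^x+\varepsilon_ke^{-x}$ increases on $[a,b]$. Starting from $u^{(0)}=b$, solve

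$$
\frac12\iint w\,S\big(u^{(n+1)}_k-u^{(n+1)}_q\big)(\phi_k-\phi_q)+C_1\int u^{(n+1)}\phi=\int F(u^{(n)})\phi .
$$

The operator on the left is Lipschitz and strongly monotone on $H^{1/2}$, so it has a Lipschitz inverse. The inverse preserves order, as one sees by testing with the positive part of a difference.

The iterates are therefore radial and decreasing, and they lie above every subsolution with values in $[a,b]$. They converge in $L^2$, and hence in $H^{1/2}$, to a solution. Lowering $a$ could only produce a larger limit, which would again lie in $[a,b]$. So this solution dominates all subsolutions.

A solution for $z$ is a subsolution for every larger $z$. Let $z_c$ be the infimum of the values for which a solution exists. A largest solution then exists for every $z>z_c$.

*The critical value is negative.* Take a smooth nondecreasing $f(k)$, equal to 1 for $k\le\Lambda/3$ and to 2 for $k\ge2\Lambda/3$. The principal value $j_k=\int d^3q\,w\sinh\ln(f_k/f_q)$ is bounded, and $j_k\le-j_0<0$ for $k\le\Lambda/3$. The function $\omega=\kappa f$ is a subsolution if

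$$
\kappa^2f^2+\kappa fj\le k^2+z .
$$

This holds for $z=-\kappa j_0/2$ and small $\kappa$.

*Comparison of two solutions.* Let $\omega$ and $\tilde\omega$ be solutions for $z$ and $\tilde z$, and put $r=\tilde\omega/\omega$. Direct expansion gives

$$
r_k(\sinh\tilde\delta-\sinh\delta)=(r_k-r_q)\cosh\delta+\frac{e^\delta(r_k-r_q)^2}{2r_q},
$$

$$
r\Big(\tilde\omega-\frac{\tilde\varepsilon}{\tilde\omega}-\omega+\frac\varepsilon\omega\Big)=(r-1)h+(r-1)^2\omega+\frac{z-\tilde z}\omega .
$$

Define $p[\phi]=\int h\phi^2+\frac12\iint w\cosh\delta\,(\phi_k-\phi_q)^2$. For radial $\phi$ this equals $P[\phi\,t/\sqrt2]$. Test both gap equations with $r\phi$, where $\phi\ge0$ is bounded, and subtract. The two identities give, for the bilinear form of $p$,

$$
p[1-r,\phi]\ \ge\ \int\Big[\omega(1-r)^2+\frac{z-\tilde z}\omega\Big]\phi .\tag{7}
$$

Truncation removes the boundedness condition on $\phi$.

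Since the heat kernel is positive and $h$ is bounded, the lowest eigenvalue $p_0$ of $p$ is simple, with a positive radial eigenfunction. Choose this function as $\phi$. The left side of Eq. (7) becomes $p_0\int(1-r)\phi$. There are two cases.

- Let $z_c<\tilde z<z$, and let both solutions be the largest ones. Then $r\le1$. The bracket in Eq. (7) is strictly positive and is at least $2\sqrt{z-\tilde z}\,(1-r)$. Thus $p_0\ge2\sqrt{z-\tilde z}$, and we may let $\tilde z\downarrow z_c$.
- Let $\tilde z=z$, let $\tilde\omega$ be the largest solution, and let $\omega$ be another one. Then $r\ge1$ and $r\not\equiv1$, so Eq. (7) forces $p_0<0$. This cannot happen for $z\ge0$, where $h>0$.

**Theorem 1.** *There is a number $z_c\in[-\Lambda^2,0)$ such that the gap equation has no solution for $z<z_c$ and has a pointwise largest solution for every $z>z_c$. The largest solution satisfies $p_0\ge2\sqrt{z-z_c}$. Every other solution has a negative mode in the scalar channel. For $z\ge0$ there is no other solution.*

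### 5. *Discreteness in all channels.*

The negative term in Eq. (4) needs care, because it scales like the positive one. Since $1-c^2\le|\mathbf k-\mathbf q|^2/\max(k,q)^2$, we have $\int d^3q\,W(1-g)\le C/k$. Hence

$$
\mathcal E_1[\Psi]\ge c_0\|\Psi\|_{1/2}^2-C\int|\Psi|^2/k .
$$

To control the last integral, return to the nonnegative integrand that defines $\mathcal E_1$. Keep only the confining kernel and the region $Lk<q<2Lk<\Lambda$, with $L\ge2$. Use $|t_q\Psi_k-\Psi_qt_k|^2\ge\frac12|t_q\Psi_k|^2-|\Psi_q|^2$ and $g\ge\frac12$. With constants independent of $L$,

$$
\mathcal E_1[\Psi]\ge\frac{c_0}L\int_{k<\Lambda/2L}\frac{|\Psi|^2}k-\frac C{L^3}\int\frac{|\Psi|^2}k .
$$

For large $L$ this gives $\int|\Psi|^2/k\le C(\mathcal E_1[\Psi]+\|\Psi\|^2)$.

Together with Eq. (6), these bounds show that each of $P$, $Q$ and $H_2$, plus a multiple of $\|\Psi\|^2$, is equivalent to $\|\Psi\|_{1/2}^2$. The three forms are closed and have discrete spectrum, with all spins taken together.

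### 6. *The lightest glueball.*

The forms are invariant under $\Psi\to\Psi^\dagger$, so it suffices to consider Hermitian amplitudes. Split such an amplitude pointwise into positive and negative parts, $\Psi=\Psi^+-\Psi^-$, and put $\Psi^\sharp=\Psi^++\Psi^-$. This is again a two-gluon amplitude, with the same pointwise norm. By Eq. (4),

$$
\mathcal E_f[\Psi]-\mathcal E_f[\Psi^\sharp]=4\iint Wf\,{\rm tr}(\Psi_k^+\Psi_q^-)\ge0\qquad(f>0).\tag{8}
$$

Equality requires ${\rm tr}[(\int\Psi^+)(\int\Psi^-)]=0$. A nonzero matrix $\int\Psi^\pm$ has rank at least two, because no fixed nonzero vector is transverse to a set of momenta of positive measure. Two positive semidefinite $3\times3$ matrices of rank at least two cannot have orthogonal ranges. So equality holds only if $\Psi^+$ or $\Psi^-$ vanishes identically.

Every Hermitian ground state of $P$, $Q$ or $H_2$ is thus semidefinite with a fixed sign. The linear functional $\int{\rm tr}\,\Psi$ is then injective on the space of these states, so that space is one-dimensional. The functional is also invariant under rotations and reflections. The ground state is therefore invariant too, and has the form $\psi(k)t_k$ with $\psi\ge0$. This is a $0^{++}$ state.

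It follows that $\inf P=p_0$. On positive semidefinite amplitudes,

$$
Q[\Psi]-P[\Psi]=\iint W(\cosh\delta-1)\,{\rm tr}(\Psi_k\Psi_q)\ge0 .
$$

Hence $Q\ge p_0$ and $H_2\ge p_0$.

For $p_0>0$ the inverse RPA masses are the singular values of the compact operator $P^{-1/2}Q^{-1/2}$. The lowest mass obeys Thouless's principle [11],

$$
M=\min_{\langle\Psi,\Phi\rangle>0}\frac{P[\Psi]+Q[\Phi]}{2\langle\Psi,\Phi\rangle}\ \ge\ p_0 .
$$

Since $\langle\Psi^\sharp,\Phi^\sharp\rangle\ge\langle\Psi,\Phi\rangle$, the argument from Eq. (8) applies to its minimizers as well.

**Theorem 2.** *For $z>z_c$ the largest solution is the only stable one. In this vacuum the TDA and RPA spectra are real and discrete, and every mass satisfies*

$$
M\ge2\sqrt{z-z_c}.\tag{9}
$$

*In both spectra the lowest state is a nondegenerate $0^{++}$. It lies strictly below the $0^{-+}$, the $2^{++}$ and every other two-gluon state.*

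For comparison, the free theory has $z_c=0$, and its two-gluon threshold $2\sqrt z$ saturates Eq. (9).

### 7. *Scalar and pseudoscalar equations.*

The two spin-zero amplitudes are $\psi(k)t_k/\sqrt2$ and $i\psi(k)\epsilon_{ijl}\hat k_l/\sqrt2$. On them Eq. (5) becomes, respectively,

$$
\begin{aligned}
H_+[\psi]&=\frac12\iint w\cosh^2\frac\delta2\,(\psi_k-\psi_q)^2+\int(h+U)\psi^2,\\
H_-[\psi]&=H_+[\psi]+\iint W\cosh^2\frac\delta2\,\frac{(1-c)^2}2\,\psi_k\psi_q .
\end{aligned}\tag{10}
$$

Their scale-invariant parts are $T$ and $T+D$, where, on radial functions in $\mathbb R^3$,

$$
T[\psi]=\frac s{2\pi^2}\iint\frac{g\,(\psi_k-\psi_q)^2}{|\mathbf k-\mathbf q|^4},\qquad D[\psi]=\frac s{2\pi^2}\iint\frac{(1-c)^2\,\psi_k\psi_q}{|\mathbf k-\mathbf q|^4}.
$$

Functions on $B$ are extended by zero inside $D$. We treat two settings.

**(a) Finite cutoff.** Here $u$ is any solution of Eq. (3), with any bounded radial $\varepsilon$. Arbitrary compact self-adjoint operators, which may differ between the channels, can be added to $H_\pm$.

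This covers the second-order Hamiltonian of Ref. [2] with a sharp cutoff. Its four-gluon and generated polarization terms, Eq. (3.31) there, are bounded shifts of $\varepsilon$. Its four-gluon and generated interactions, Eq. (3.34) there, have bounded kernels and so are compact.

**(b) No cutoff, linear potential.** For $v=0$, Eq. (10) can be rearranged as

$$
H_+=T+\Sigma-K_+,\qquad H_-=T+D+\Sigma-K_- ,\tag{11}
$$

with all integrals over $B$. Here $\Sigma=h+2U$, and $K_+$ and $K_-$ have the kernels $gW\sinh^2(\delta/2)$ and $cW\sinh^2(\delta/2)$. Only $\Sigma$ needs renormalization.

We use Eq. (11) on $\mathbb R^3$ and regard the renormalized one-gluon functions as given. We assume that $\Sigma$ is locally bounded with $\Sigma_k/k\to2$, and that $\omega$ is Lipschitz and comparable to $1+k$. The fitted $\omega$ of Ref. [1] is an example.

After angular integration, the kernels of $K_\pm$ acting on $k\psi\in L^2(dk)$ are bounded by

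$$
\frac{C\,kq}{(1+k)(1+q)(k+q)^2}.
$$

So $K_\pm$ are Hilbert–Schmidt.

### 8. *The scale-invariant problem.*

Let $J\psi(\tau)$ be the unitary Fourier transform of $\sqrt{4\pi}\,e^x\psi(e^x)$, so that $\|J\psi\|^2=\int|\psi|^2/k$. The known diagonalization of $|\nabla|$ in partial wave $\ell$ [12] reads

$$
\frac1{2\pi^2}\iint\frac{\psi_k^2+\psi_q^2-2P_\ell(c)\psi_k\psi_q}{|\mathbf k-\mathbf q|^4}=\int\lambda_\ell|J\psi|^2d\tau,\qquad \lambda_\ell=2\left|\frac{\Gamma(\frac{\ell+2+i\tau}2)}{\Gamma(\frac{\ell+1+i\tau}2)}\right|^2 .
$$

Here $P_\ell$ is a Legendre polynomial. One has $\lambda_0=\tau\coth(\pi\tau/2)$ and $\lambda_\ell\lambda_{\ell+1}=(\ell+1)^2+\tau^2$.

Now $g=(2P_0+P_2)/3$. Also, the part of $\int_0^\infty q^2(1+q^2-2qc)^{-2}dq$ that is even in $c$ equals $\frac\pi4(1-c^2)^{-3/2}$. This gives

$$
\frac1{\pi^2}\int d^3q\,\frac{1-g}{|\mathbf k-\mathbf q|^4}=\frac\pi{4k}.
$$

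Therefore $T=sJ^*\lambda_+J$ and $T+D=sJ^*\lambda_-J$, with

$$
\lambda_+=\frac{\tau(2+\tau^2)}{1+\tau^2}\coth\frac{\pi\tau}2-\frac\pi4,\qquad \lambda_-=\frac{1+\tau^2}\tau\tanh\frac{\pi\tau}2-\frac\pi4 .\tag{12}
$$

Treating $|\tau|\le1$ and $|\tau|\ge1$ separately gives $\lambda_++\pi/4\ge3/\pi$, so $\lambda_+>0$. The difference of the symbols is

$$
d=\lambda_--\lambda_+=\frac{1-(1+\tau^2)^2/\cosh^2(\pi\tau/2)}{\tau(1+\tau^2)\tanh(\pi\tau/2)} .
$$

It is bounded and decays like $|\tau|^{-3}$. It is positive because $\cosh(\pi\tau/2)\ge1+\pi^2\tau^2/8$. Thus $D=G^*G$ with $G=\sqrt{sd}\,J$.

For $a\ge0$ put $T_a=T+aD$. We claim that

$$
\|G(T_a+1)^{-1}\|_{\rm HS}^2=\frac1{2\pi}\int_{\mathbb R}\frac{d}{\lambda_++ad}\,d\tau .\tag{13}
$$

To prove it, let $Z(E)=E\,G(T_a+E)^{-2}G^*$. Scale invariance gives $Z(E)=E^{i\tau}Z(1)E^{-i\tau}$. The spectral theorem gives

$$
\int_0^\infty Z(E)\frac{dE}E=GT_a^{-1}G^*=\frac d{\lambda_++ad}.
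$$

Write the positive operator $Z(1)$ as $\sum_j|f_j\rangle\langle f_j|$. By Plancherel's theorem in $\ln E$, the integral on the left is multiplication by $2\pi\sum_j|f_j(\tau)|^2$. Integrating over $\tau$ proves Eq. (13).

Define

$$
\Delta(a)=\frac1\pi\int_0^\infty\ln\Big(1+\frac{ad}{\lambda_+}\Big)d\tau,\qquad \Delta=\Delta(1).
$$

The right side of Eq. (13) is $\Delta'(a)$.

We shall need $\Delta<1$. Without the two terms $\pi/4$ in Eq. (12), the integral for $\Delta$ is elementary and equals $\frac32-\sqrt2$. The bound $\lambda_++\pi/4\ge3/\pi$ and concavity of the logarithm then give

$$
0<\Delta\le\frac{3/2-\sqrt2}{1-\pi^2/12}<\frac12 .
$$

### 9. *Mean shift of the levels.*

Let $H^\circ$ be the form $H_+$ of Eq. (10) in setting (a), and $T+\Sigma$ in setting (b). Consider finite sums

$$
\mathcal H[\psi]=H^\circ[\psi]+\sum_jb_jD[X_j\psi],
$$

where the $b_j$ are real and the $X_j$ are real, radial, bounded and continuous at 0. Call $\mathcal H$ *admissible* if $a=\sum_jb_jX_j(0)^2\ge0$ and $\mathcal H[\psi]\ge c_0\|\psi\|_{1/2}^2-C\|\psi\|^2$. Write $\mathcal R_{\mathcal H}(M)=\sum_n(M-M_n)_+$, where the $M_n$ are its eigenvalues.

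**Lemma.** *Let $\mathcal H$ be admissible and $\mathcal H'[\psi]=\mathcal H[\psi]+D[X\psi]$, with $X$ as above. Then, as $M\to\infty$,*

$$
\mathcal R_{\mathcal H}(M)-\mathcal R_{\mathcal H'}(M)=\big[\Delta(a+X(0)^2)-\Delta(a)\big]M+o(M).
$$

*Proof.* Let $\xi\ge0$ be the difference of the two counting functions, so that the left side is $\int^M\xi$. Interpolate with $\mathcal H_\nu=\mathcal H+\nu XDX$.

Rescale by $\psi\to E^{3/2}\psi(E\mathbf k)$ and divide the form by $E$. Call the result $\mathcal H_{\nu,E}$, and put $X_E(k)=X(k/E)$. Differentiating the resolvent in $\nu$ gives, for large $E$,

$$
E\int\frac{\xi(y)\,dy}{(y+E)^2}=E\,{\rm Tr}\big[(\mathcal H+E)^{-1}-(\mathcal H'+E)^{-1}\big]=\int_0^1\big\|GX_E(\mathcal H_{\nu,E}+1)^{-1}\big\|_{\rm HS}^2\,d\nu .\tag{14}
$$

By admissibility, $\mathcal H_{\nu,E}+1$ controls both $\|\psi\|_{1/2}^2$ and $\int\psi^2/k$ on the rescaled domain, uniformly in $\nu$ and large $E$. We take the limit of Eq. (14) in three stages.

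*(i) Convergence of resolvents.* The rescaled kernels, multiplied by $|\mathbf k-\mathbf q|^4$, converge boundedly to those of $T_{a_\nu}$, where $a_\nu=a+\nu X(0)^2$. The rescaled $h$ and $\Sigma$ tend to zero locally uniformly. By Eq. (6), $U_E(k)=U(k/E)/E$ is uniformly form bounded and tends to zero in $L^1_{\rm loc}$.

For $y>0$ let $\psi_E=(\mathcal H_{\nu,E}+y)^{-1}f$, and test its equation with a smooth $\phi$ of compact support. By Cauchy–Schwarz, $\int U_E\psi_E\phi\to0$. So every weak limit of $\psi_E$ equals $(T_{a_\nu}+y)^{-1}f$.

The functions $\langle f,\psi_E\rangle$ are convex in $y$. Their derivatives $-\|\psi_E\|^2$ therefore converge as well, and the convergence of $\psi_E$ is strong.

*(ii) A uniform bound at small momentum.* Take $y=1$ and $\varrho=\min\{\max(k^{-\eta},1),L\}$, with $0<\eta\le\frac14$. Multiplication operators cancel in the following difference, and the kernels are bounded by $C|\mathbf k-\mathbf q|^{-4}$. Hence

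$$
\big|\mathcal H_{\nu,E}[\varrho\psi]-\mathcal H_{\nu,E}[\psi,\varrho^2\psi]\big|\le C\iint\frac{(\varrho_k-\varrho_q)^2|\psi_k\psi_q|}{|\mathbf k-\mathbf q|^4}\le C\eta^2\int\frac{\varrho^2\psi^2}k .
$$

The last step uses $(\varrho_k-\varrho_q)^2\le4\varrho_k\varrho_q\sinh^2[\frac\eta2\ln(k/q)]$.

Fix $\eta$ small enough for the lower bound on $\mathcal H_{\nu,E}+1$ to absorb this error. Since $\varrho^4\le1+1/k$,

$$
c_0\int\varrho^2\psi_E^2/k\le\|f\|\,\|\varrho^2\psi_E\|\le C\|f\|^2 .
$$

Let $L\to\infty$ and put $\theta=\min(k^\eta,k^{-1/2})$. The operators

$$
O_E=\theta^{-1}k^{-1/2}X_E(\mathcal H_{\nu,E}+1)^{-1}
$$

are then uniformly bounded.

*(iii) Convergence of the Hilbert–Schmidt norm.* The operator in Eq. (14) is $(Gk^{1/2}\theta)O_E$. Its first factor is a Fourier transform placed between the square-integrable functions $\sqrt{sd(\tau)}$ and $\theta(e^x)$, so it is Hilbert–Schmidt.

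By (i), $O_E^*$ converges on functions supported away from $0$ and $\infty$. By (ii), it converges strongly. The product therefore converges in Hilbert–Schmidt norm to $X(0)G(T_{a_\nu}+1)^{-1}$, with a bound uniform in $\nu$.

By Eq. (13), the right side of Eq. (14) tends to $\gamma=\Delta(a+X(0)^2)-\Delta(a)$. The Hardy–Littlewood–Karamata theorem [13] states that, for $\xi\ge0$ supported on a half-line, $E\int\xi(y)(y+E)^{-2}dy\to\gamma$ implies $M^{-1}\int^M\xi\to\gamma$. This proves the lemma. ∎

### 10. *The parity splitting.*

Let $M_1^\pm\le M_2^\pm\le\dots$ be the eigenvalues of $H_\pm$, and put $\Xi=\mathcal R_{H_+}-\mathcal R_{H_-}$.

*Number of levels.* For radial $\psi$, the $H^{1/2}(\mathbb R^3)$ norm is equivalent to the $H^{1/2}(\mathbb R)$ norm of the odd function $k\psi$. In setting (a), extension to a slightly larger ball and a sine series show that there are $O(M)$ levels below $M$.

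In setting (b), the Weyl law for $s|\nabla|+2k$ on odd functions gives asymptotically $M^2/4\pi s$ levels. The forms $T$ and $T+D$ differ from $s|\nabla|$ by at most $C\int\psi^2/k$. A smooth partition of unity at $k\approx1$ costs a bounded error. The inner region holds $O(M)$ levels, and in the outer region $C/k$ is bounded. By the min–max principle,

$$
(M_n^\pm)^2\sim4\pi sn\qquad\text{in setting (b)}.\tag{15}
$$

*Compact terms drop out.* By Ky Fan's principle, adding an operator $K$ changes $\mathcal R(M)$ by at most the sum of the first $n$ singular values of $K$, where $n$ is the larger of the two level counts. This sum is $o(n)$ for compact $K$ and $o(\sqrt n)$ for Hilbert–Schmidt $K$. In the respective settings it is $o(M)$.

*Use of the lemma.* In setting (b), the choice $X=1$ now gives $\Xi(M)=\Delta M+o(M)$.

In setting (a), the part of $H_--H_+$ containing $v$ has a kernel bounded by $C|\mathbf k-\mathbf q|^{-2}$, and so is compact. For the rest, write

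$$
\cosh^2\frac\delta2=\frac12(1+X_kX_q-Y_kY_q),\qquad X=\cosh\bar u,\quad Y=\sinh\bar u .
$$

Up to compact terms, this gives

$$
H_-+\tfrac12YDY=H_++\tfrac12D+\tfrac12XDX .
$$

The forms involved are admissible by steps 3 and 5, and $X(0)=1$, $Y(0)=0$. Three applications of the lemma again give $\Xi(M)=\Delta M+o(M)$.

*Passage to the masses.* The definition of $\Xi$ implies

$$
\Xi(M_n^+)\le\sum_{j\le n}(M_j^--M_j^+)\le\Xi(M_n^-).
$$

Between $M_n^+$ and $M_n^-$ the two counting functions differ by at least one, so $\Xi(M_n^-)-\Xi(M_n^+)\ge|M_n^--M_n^+|$. Because $\Delta<1$, this forces $M_n^-/M_n^+\to1$. The sum is therefore asymptotic to $\Delta M_n^+$.

In setting (b), sum by parts with the increasing weights $M_j^++M_j^-$ and use Eq. (15). This gives the corresponding statement for squared masses.

**Theorem 3.** *In settings (a) and (b),*

$$
\lim_{n\to\infty}\frac1{M_n^+}\sum_{j=1}^n\big(M_j^--M_j^+\big)=\Delta,
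$$

$$
\Delta=\frac1\pi\int_0^\infty\ln\frac{\dfrac{1+\tau^2}\tau\tanh\dfrac{\pi\tau}2-\dfrac\pi4}{\dfrac{\tau(2+\tau^2)}{1+\tau^2}\coth\dfrac{\pi\tau}2-\dfrac\pi4}\,d\tau .\tag{16}
$$

*In setting (b) one also has*

$$
\lim_{n\to\infty}\frac1n\sum_{j=1}^n\big[(M_j^-)^2-(M_j^+)^2\big]=4\pi\Delta\,s .
$$

Since $M_n^+-M_1^+$ is the sum of the scalar spacings, $\Delta$ is the ratio of the mean splitting to the mean spacing.

## 3. Summary

### 1. *Counterterm and vacuum*

For the instantaneous Hamiltonian, a stable Gaussian vacuum exists and is unique for every counterterm $z>z_c$, at any coupling. It is the largest solution of the gap equation, and the iteration of step 4 converges to it. For negative $z$ it is only locally stable. The distance $z-z_c$ acts as a squared renormalized mass in Eq. (9). Any trial subsolution at $\tilde z<z$ gives the explicit bound $M\ge2\sqrt{z-\tilde z}$.

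### 2. *Glueballs*

The scalar is the lightest two-gluon state for all parameters with $z>z_c$. The scalar and pseudoscalar towers do not approach parity doublets on the scale of their spacing.

The integral (16) can be evaluated by hand. At $\tau=0,\frac12,1,\dots,4$ the integrand is

$$
0.476,\ 0.375,\ 0.210,\ 0.103,\ 0.049,\ 0.024,\ 0.013,\ 0.007,\ 0.004,
$$

and the tail contributes about $0.006$. The trapezoidal rule gives $\Delta\approx0.164$. Without cutoff, the mean splitting is therefore

$$
\overline{M^2(0^{-+})-M^2(0^{++})}\approx2.07\,s .
$$

The two ratios in Eq. (1) lie on either side of $\Delta$. This agreement is only suggestive, since those are the lowest levels of a somewhat different potential.

### 3. *What is not proved*

Theorem 3 determines the mean splitting in the TDA, and does not give the limit level by level. In setting (b) the renormalized one-gluon functions are inputs, and we have not removed the cutoff from the gap equation itself. Mixing with higher Fock sectors, beyond the RPA and the second-order terms described above, is not controlled. In particular, Eq. (9) is not a proof of a mass gap in Yang–Mills theory.
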